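\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\pH}{{}^p\!H}
\newcommand{\pD}{{}^p\!D}
\newcommand{\ptau}{{}^p\tau}
\newcommand{\id}{{\rm id}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\IH}{I\!H}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Ss}{SS}

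\begin{document}

\title{Barth--Larsen theorems for cumbersome subvarieties\\ in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove transplanting theorems in all degrees for a smooth subvariety $Y$ of a rational homogeneous space $X$, assuming only conditions on the cohomology class of $Y$. If $X$ is a product of projective spaces, the pair $(X,Y)$ is $(\dim Y-m)$-connected, where $m$ is the largest dimension of a subvariety missing $Y$. For cumbersome $Y$ this is the full Barth--Larsen theorem. For arbitrary $X$, we show that $H^j(X,\Q)\simeq H^j(Y,\Q)$ for $j<\dim Y-\codim Y$ as soon as the class of $Y$ lies in an explicit dense Zariski open set, which contains the powers of ample classes. Neither bound can be improved in general.
\end{abstract}

\begin{center}{\bf Introduction}\end{center}

All varieties are complex. By theorems of W.~Barth \cite{barth} and M.E.~Larsen \cite{larsen}, a smooth connected subvariety $Y$ of $\p^N$ satisfies $\pi_j(\p^N,Y)=0$ for $j\leq\dim Y-\codim Y+1$. In a rational homogeneous space $X$, the classical substitute involves the \emph{coampleness} ${\rm ca}(X)$. This is $\dim X$ minus the largest dimension of a fibre of the morphism that the global vector fields define on the projectivised cotangent bundle.

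\begin{theo}[Sommese, Sommese--van de Ven \cite{sommese,svdv}]
\label{theo-sommese}
A smooth connected subvariety $Y$ of $X$ satisfies $\pi_j(X,Y)=0$ for $j\leq{\rm ca}(X)-2\codim Y+1$.
\end{theo}

The coampleness, computed by N.~Goldstein \cite{goldstein}, is usually far smaller than $\dim X$. It is $n-1$ for the grassmannian $\G(p,n)$, and it is the least dimension of a factor for a product of projective spaces. A remark of W.~Fulton and R.~Lazarsfeld \cite{fl} suggested that connectedness properties should rather be governed by cohomology classes, and O.~Debarre \cite{debarre} introduced the relevant positivity condition.

\begin{defi}
For an irreducible subvariety $Y$ of $X$, let $m(Y)$ be the largest dimension of a closed subvariety of $X$ disjoint from $Y$. This number depends only on the class $[Y]$, and $m(Y)\geq\codim Y-1$. One calls $Y$ \emph{cumbersome} when equality holds.
\end{defi}

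The question is then whether cumbersome subvarieties obey the same theorem as subvarieties of projective space. It has been studied for the fundamental group and for divisors.

\begin{theo}[Debarre {\cite[Corollaire 2.4]{debarre}}]
\label{theo-debarre}
Let $Y$ be an irreducible subvariety of a product of projective spaces. If, for every projection $p_I$ onto a non-trivial partial product $X_I$, one has $2\dim p_I(Y)>\dim X_I$, then $Y$ is simply connected. This applies when $Y$ is cumbersome and $\dim Y>\codim Y$.
\end{theo}

\begin{theo}[Arrondo--Caravantes \cite{ac}]
Let $X$ be $\G(2,n)$ or $\p^a\times\p^a$, and let $Y$ be a smooth cumbersome subvariety with $\dim Y\geq\codim Y+2$. Then $\pic(Y)$ is free of the same rank as $\pic(X)$.
\end{theo}

N.~Perrin \cite{perrin} obtained results of the same kind for isotropic grassmannians and for several adjoint and coadjoint varieties. L.~B\u adescu and F.~Repetto \cite{br} treated the Picard group in $\p^a\times\p^b$ under another inequality. R.~Laterveer \cite{laterveer} proved that $H^1(Y,\Q)=0$ for smooth cumbersome $Y$ with $\dim Y>\codim Y$ in any $X$. He also obtained the vanishing of $H^j(Y,\mathcal O_Y)$ in the Barth range, in codimension two or under the Lefschetz standard conjecture. These works do not determine the groups $H^j(Y)$ for $j\geq3$.

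\vskip 0.5cm

In the first section we prove a vanishing theorem for convolutions of perverse sheaves on a product of projective spaces. In the second section we use it to answer the question completely for these spaces.

\begin{theo}
\label{theo-main1}
Let $X$ be a product of projective spaces and let $Y\subsetneq X$ be a smooth connected subvariety. Then
$$\pi_j(X,Y)=0\quad\text{and}\quad H_j(X,Y;\Z)=0\qquad\text{for } j\leq\dim Y-m(Y).$$
In particular, if $Y$ is cumbersome, these groups vanish for $j\leq\dim Y-\codim Y+1$.
\end{theo}

This statement contains Theorem \ref{theo-sommese} for such $X$ (Remark \ref{rema-sommese}).

In the third section $X$ is any rational homogeneous space, of any type and any Picard number. Cumbersomeness says that $[Y]$ acts injectively on the degree zero cohomology of the Schubert varieties of dimension at least $\codim Y$. We measure the same property in higher degrees.

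\begin{defi}
\label{defi-defect}
The \emph{Lefschetz defect} $\delta(y)$ of a class $y\in H^{2c}(X,\Q)$ is the least integer $\delta\geq0$ such that, for every Schubert variety $X(w)$, the cup product on intersection cohomology
$$y:\IH^j(X(w),\Q)\to \IH^{j+2c}(X(w),\Q)$$
is injective for all $j\leq\dim X(w)-c-\delta$.
\end{defi}

\begin{theo}
\label{theo-main2}
Let $X$ be a rational homogeneous space and let $Y\subsetneq X$ be a smooth connected cumbersome subvariety. The restriction $H^j(X,\Q)\to H^j(Y,\Q)$ is bijective for
$$j<\dim Y-\codim Y-\delta([Y]).$$
\end{theo}

The condition $\delta(y)=0$ is Zariski open. By the hard Lefschetz theorem for intersection cohomology \cite{bbd}, it holds for the non-zero multiples of $h^c$ with $h$ ample. It also forces a subvariety of class $y$ to be cumbersome, as one sees by taking $j=0$. We therefore get the following.

\begin{coro}
\label{coro-main}
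For every $X$ and every $c\geq1$, there is a dense Zariski open cone in $H^{2c}(X,\Q)$, containing the $c$-th powers of all ample classes, with the following property. If the class of a smooth connected subvariety $Y$ lies in this cone, then $H^j(X,\Q)\simeq H^j(Y,\Q)$ for $j<\dim Y-\codim Y$.
\end{coro}

No positivity of the normal bundle is assumed. The range is one less than in projective space, and this loss is unavoidable (Example \ref{exam-quadric}). Theorem \ref{theo-main2} concerns rational cohomology only. We do not know whether the term $\delta([Y])$ can be removed from it, even for grassmannians.

The proofs of the two theorems are independent. Both study the family of intersections $Y\cap gY$ over the group, an idea going back to Barth, Mumford and Sommese. The first is modelled on the exactness of the Radon transform modulo constant sheaves \cite{brylinski}. In the second, the idea of testing a class on the Schubert slices of $Y$ comes from \cite{ac} and \cite{perrin}. There the slices are surfaces and the tool is the Hodge index theorem. We use instead a degeneration of $Y$ to a Schubert cycle, as in \cite{hirschowitz}, together with monodromy and weights.

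\tableofcontents

\section*{Notation and conventions}

We write $X=G/P$, with $G$ semisimple and simply connected, and fix a Borel subgroup $B$. The closures of the $B$-orbits, which are affine cells, are the Schubert varieties $X(w)$. Throughout, $\iota:Y\to X$ is the inclusion of a smooth connected closed subvariety, $h$ is a very ample class, and
$$N=\dim X,\qquad n=\dim Y,\qquad c=N-n\geq1,\qquad d=n-c.$$

By Kleiman's theorem \cite{kleiman}, a general translate of a subvariety $Z$ meets $Y$ properly. Hence $[Y][Z]=0$ if and only if some translate of $Z$ misses $Y$. Effective classes are non-negative combinations of Schubert classes. So $m(Y)$ is the largest dimension of a Schubert variety with $[Y][X(w)]=0$, and $Y$ is cumbersome if and only if every Schubert variety of dimension $n$ occurs in $[Y]$.

A \emph{complex} is a bounded, algebraically constructible complex of sheaves over a field $\Lambda$. We write $\pD^{\geq0}$, $\ptau$ and $\pH^j$ for the middle perverse $t$-structure \cite{bbd}. If $f$ is quasi-finite, $Rf_*$ preserves $\pD^{\geq0}$. If $f$ is smooth of relative dimension $r$, the functor $f^*[r]=f^![-r]$ is $t$-exact.

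\section{A vanishing theorem for convolutions}

In this section the field $\Lambda$ is arbitrary.

\subsection{Singular supports}

A complex $\cF$ on a smooth variety $M$ has a singular support $\Ss(\cF)$, a closed conic algebraic subset of $T^*M$. We use the following facts from \cite{ks} (see 5.4.1, 5.4.4, 5.4.5, 8.6.4 and \S10.3 there).

\begin{itemize}
\item[(S1)] An open set $\Omega\subset T^*M$ misses $\Ss(\cF)$ if and only if $\phi_u(\cF)_x=0$ for every holomorphic germ $u$ at a point $x$ with $u(x)=0$ and $du(x)\in\Omega$. Here $\phi_u$ is the vanishing cycle functor, normalised to be $t$-exact. It commutes with proper direct images. In particular $\Ss(\cF)=\bigcup_j\Ss(\pH^j\cF)$, and $\Ss$ can only decrease on passing to a subquotient of a perverse sheaf.
\item[(S2)] One has $\Ss(\cF\boxtimes\cF')\subset\Ss(\cF)\times\Ss(\cF')$. For $f$ smooth, $\Ss(f^*\cF)$ is the set of pull-backs of covectors of $\Ss(\cF)$. For $f$ proper and $\omega\in\Ss(Rf_*\cF)$, the pull-back of $\omega$ lies in $\Ss(\cF)$ at some point of the fibre.
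\item[(S3)] A complex on $L\times M$ is called \emph{constant along $M$} if its cohomology sheaves are locally constant on each $\{x\}\times M$. Over a ball in $M$, such a complex is a pull-back from $L$. For $L$ smooth, this property means that the $M$-component of every covector of the singular support is zero.
\end{itemize}

\begin{lemm}
\label{lemm-finite}
Let $f:M'\to M$ be a proper morphism of smooth varieties, let $\cF\in\pD^{\geq0}(M')$, and let $\Omega\subset T^*M$ be open. Assume that the pull-back of each $\omega\in\Omega$ lies in $\Ss(\cF)$ at only finitely many points of the fibre. Then $\Ss(\pH^jRf_*\cF)\cap\Omega=\emptyset$ for $j<0$.
\end{lemm}

\begin{proof}
Let $u$ be a germ as in (S1), and shrink its domain so that $du$ takes values in $\Omega$. The complex $\phi_{u\circ f}\cF$ lies in $\pD^{\geq0}$. It is supported on points where $d(u\circ f)\in\Ss(\cF)$, so $f$ is finite on its support. Hence $\phi_uRf_*\cF=Rf_*\phi_{u\circ f}\cF$ lies in $\pD^{\geq0}$. This gives $\phi_u(\pH^jRf_*\cF)=0$ for $j<0$, and (S1) applies.
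\end{proof}

\begin{lemm}
\label{lemm-fibres}
Let $L$ and $M$ be smooth connected varieties and let $\cG$ be a complex on $L\times M$. For $x\in L$, let $i_x$ be the inclusion of $\{x\}\times M$. Assume that $\pH^j(i_x^!\cG)$ is constant along $M$ for all $x\in L$ and all $j<\dim L$. Then $\pH^j\cG$ is constant along $M$ for all $j<0$.
\end{lemm}

\begin{proof}
By (S1) and (S3), the complexes satisfying the conclusion are stable under extensions. They include the objects of $\pD^{\geq0}$ and the complexes constant along $M$.

For $\Sigma\subset L$ locally closed, let $k_\Sigma$ be the inclusion of $\Sigma\times M$ and set $\cH_\Sigma=k_\Sigma^!\cG$. By generic smoothness and noetherian induction, we can filter $L$ by closed subsets whose successive differences $\Sigma$ are smooth and connected, in such a way that all the fibres $\{x\}\times M$, $x\in\Sigma$, are non-characteristic for $\cH_\Sigma$. Then $\cG$ is an iterated extension of the complexes $Rk_{\Sigma*}\cH_\Sigma$.

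Non-characteristic restriction is $t$-exact up to shift. For $x\in\Sigma$ we therefore have
$$(\pH^j\cH_\Sigma)|_{\{x\}\times M}[-\dim\Sigma]\simeq\pH^{j+\dim\Sigma}(i_x^!\cG).$$
Thus $\ptau_{<0}\cH_\Sigma$ is constant along $M$. So is its image under $Rk_{\Sigma*}$, since locally on $M$ it is a pull-back from $\Sigma$. Finally $Rk_{\Sigma*}\ptau_{\geq0}\cH_\Sigma\in\pD^{\geq0}$. Hence each $Rk_{\Sigma*}\cH_\Sigma$ satisfies the conclusion, and so does $\cG$.
\end{proof}

\subsection{Regular subvarieties and thin complexes}

Let $X=\prod_{s\in S}\p(V_s)$ and $G=\prod_{s\in S}G_s$, with $G_s={\rm SL}(V_s)$ and $S$ a finite set, possibly empty. For $I\subset S$, let $p_I:X\to X_I$ be the projection onto the factors indexed by $I$. We also allow a smooth connected parameter space $M$, which is needed for the induction.

\begin{defi}
(i) A smooth locally closed subvariety $T\subset X$ of pure codimension $e$ is \emph{regular} if each $p_I|_T$ is everywhere an immersion or everywhere a submersion.

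(ii) A complex $\cF$ on $X\times M$ is \emph{$e$-thin} if the following holds for every $I\subset S$ and every non-zero covector $\eta$ of $X_I\times M$. In the fibre of $p_I\times\id$ over the base point of $\eta$, the locus where the pull-back of $\eta$ lies in $\Ss(\cF)$ has dimension less than $e$.
\end{defi}

The morphism $a_T:G\times T\times M\to X\times M$, $(g,t,m)\mapsto(gt,m)$, is smooth of relative dimension $\dim G-e$. With $\pi$ the projection to $G\times M$, we define
$$\cK(T,\cF)=R\pi_*\,a_T^*\cF\,[\dim G-e].$$
Let $\cA$ be the derived direct image of $\Lambda_T$ in $X$. It is supported on $\overline T$. By the K\"unneth formula and smooth base change,
\begin{equation}
\label{equa-proper}
\cK(T,\cF)=R\bar\pi_*\,\bar a^*(\cA\boxtimes\cF)\,[\dim G-e].
\end{equation}
Here $\bar a:G\times X\times M\to X\times X\times M$ is the smooth map $(g,x,m)\mapsto(x,gx,m)$, and $\bar\pi$ is the proper projection from $G\times X\times M$ to $G\times M$.

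\begin{theo}
\label{theo-vanishing}
Let $T$ be regular of codimension $e$ and let $\cF\in\pD^{\geq0}(X\times M)$ be $e$-thin. For $j<0$, the perverse sheaf $\pH^j\cK(T,\cF)$ is a shifted local system on $G\times M$.
\end{theo}

\begin{proof}
We argue by induction on the cardinality of $S$. Set $\cK=\cK(T,\cF)$. Using right translations, we write covectors of $G\times M$ as $(g,m;\xi,\mu)$, with $\xi=(\xi_s)_{s\in S}$ in the dual of the Lie algebra of $G$. We must prove that $\xi$ and $\mu$ vanish on $\Ss(\pH^j\cK)$ for $j<0$.

Let us first fix $s\in S$ and prove that $\xi_s$ vanishes. Put $L=\p(V_s)$, and write $X=L\times X'$ and $G=G_s\times G'$. Let $M'=G'\times L\times M$. The morphism
$$b:T\times M'\to X\times M,\qquad\big((x,x'),g',z,m\big)\mapsto\big((z,g'x'),m\big)$$
is smooth of relative dimension $r=\dim G'+\dim L-e$. On $L\times M'$ we consider
$$\cG=R(p_s|_T\times\id)_*\,b^*\cF[r].$$

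\begin{lemm}
\label{lemm-step}
The complex $\ptau_{<0}\cG$ is constant along $M'$.
\end{lemm}

\begin{proof}
If $p_s|_T$ is an immersion, it is quasi-finite, and $\cG\in\pD^{\geq0}$.

Otherwise it is a submersion. Each fibre $T_x\subset X'$ is then smooth of pure codimension $e$, or empty. It is regular: if $p_{I\cup\{s\}}|_T$ is an immersion (resp.\ a submersion), so is $p_I|_{T_x}$. Viewed on $X'\times(L\times M)$, with parameter space $L\times M$, the complex $\cF$ is still $e$-thin. The restriction of $b$ to $T_x\times M'$ is the smooth map $a_{T_x}$, of relative dimension $r-\dim L$. As $b^*[r]=b^![-r]$, base change gives
$$i_x^!\cG\simeq\cK(T_x,\cF)[-\dim L].$$
By induction, $\pH^j(i_x^!\cG)$ is a shifted local system on $M'$ for $j<\dim L$. We conclude by Lemma \ref{lemm-fibres}.
\end{proof}

Now consider the projection $\rho:G\times L\times M\to G\times M$ and the smooth morphism
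$$q:G\times L\times M\to L\times M',\qquad(g_s,g',x,m)\mapsto(x,g',g_sx,m).$$
Its relative dimension is $r'=\dim G_s-\dim L$. Smooth base change gives $\cK\simeq R\rho_*q^*\cG[r']$.

Suppose that, at a point $(g,x,m)$, the covector $\rho^*(\xi,\mu)$ is the pull-back by $q$ of some covector. Let $\zeta\in T^*_{g_sx}L$ be the component of the latter along the factor $L$ of $M'$. Then $\xi_s$ is the linear form $A\mapsto\zeta(A\cdot g_sx)$ on $\mathfrak{sl}(V_s)$. If $\xi_s\neq0$, it follows that $\zeta\neq0$, and that the trace form identifies $\xi_s$ with a rank one endomorphism whose image is the line $g_sx$. In particular $x$ is determined by $g$ and $\xi$.

Let $\Omega$ be the open set $\{\xi_s\neq0\}$. Since $\zeta\neq0$ above, Lemma \ref{lemm-step} and (S2) show that the singular support of $R\rho_*q^*\ptau_{<0}\cG$ misses $\Omega$. Since $x$ is unique, Lemma \ref{lemm-finite} applies to $\rho$, $\Omega$ and $q^*(\ptau_{\geq0}\cG)[r']$. The long exact sequence of perverse cohomology now shows that $\Ss(\pH^j\cK)$ misses $\Omega$ for $j<0$.

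This holds for all $s$, so $\pH^j\cK$ is constant along $G$ for $j<0$. When $S$ is empty, this is true trivially. It remains to treat $\mu$. Suppose that $(g,m;0,\mu)\in\Ss(\pH^j\cK)$, with $j<0$ and $\mu\neq0$, for one $g$. The same then holds for all $g$, because $G$ is connected. By (\ref{equa-proper}) and (S2), for each $g$ there are a point $x\in\overline T$ and a covector $(\zeta,\mu)\in\Ss(\cF)$ at $(gx,m)$ such that $\zeta$ kills the vector fields coming from $G$. As $G$ is transitive, $\zeta=0$. So every translate $g\overline T$ meets
$$C=\{x\in X\ :\ (x,m;0,\mu)\in\Ss(\cF)\}.$$
But thinness for $I=\emptyset$ gives $\dim C<e=\codim\overline T$, so a general translate of $\overline T$ misses $C$. This contradiction ends the proof.
\end{proof}

\section{Homotopy groups in products of projective spaces}

We keep the notation of the previous subsection, and $M$ is now a point. We set $m=m(Y)$ and $e=m+1\geq c$. To prove Theorem \ref{theo-main1} we may assume that $n-m\geq1$.

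\subsection{The two numerical inputs}

The number $m$ is used twice. It provides a regular subvariety inside $Y$, and it shows that the complex computing $H^*(X,Y)$ is thin.

\begin{lemm}
\label{lemm-regular}
The variety $Y$ contains an irreducible locally closed subvariety $T$ which is regular of codimension $e$ in $X$.
\end{lemm}

\begin{proof}
Let $Z$ be the intersection of $Y$ with $e-c$ general divisors of class $h$. Its dimension is $N-e\geq c\geq1$, so it is smooth and irreducible. If $W$ is a subvariety of dimension $e>m$, then $[Y][W]$ is a non-zero effective class, and hence $[Z][W]>0$.

It follows, as in \cite[Proposition 2.6]{debarre}, that each $p_I|_Z$ is dominant or generically finite. Indeed, if $k=\dim p_I(Z)$ is less than both $\dim X_I$ and $\dim Z$, the preimage of a general complete intersection of codimension $k+1$ in $X_I$ misses $Z$ and has dimension at least $e$, which is impossible. By generic smoothness, a dense open subset of $Z$ is regular.
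\end{proof}

\begin{lemm}
\label{lemm-thin}
Let $u:X\setminus Y\to X$ be the inclusion. The complex $\cF=u_!\Lambda[n+1]$ lies in $\pD^{\geq0}$ and is $e$-thin.
\end{lemm}

\begin{proof}
There is a triangle $\Lambda_Y[n]\to\cF\to\Lambda_X[n+1]$, and $n+1\leq N$. Hence $\cF\in\pD^{\geq0}$, and the non-zero covectors of $\Ss(\cF)$ are conormal to $Y$.

Let $\eta\neq0$ be a covector of $X_I$ at a point $x$. Let $W$ be an irreducible component of the closed set of points of $Y\cap p_I^{-1}(x)$ at which $p_I^*\eta$ is conormal to $Y$. Then $\eta$ defines a nowhere vanishing section of the conormal bundle of $Y$ over $W$. The top Chern class of the normal bundle, which is $\iota^*[Y]$, thus vanishes on $W$. So $[Y][W]=0$ and $\dim W\leq m<e$.
\end{proof}

\subsection{The transplanting theorem}

\begin{proof}[Proof of Theorem \ref{theo-main1}]
Take $T$ and $\cF$ as in Lemmas \ref{lemm-regular} and \ref{lemm-thin}, and let $\cK=\cK(T,\cF)$. By (\ref{equa-proper}), the stalk of $\cK$ at $1\in G$ is a shift of $R\Gamma(X,\cA\otimes\cF)$. This is zero, since $\cA$ is supported in $Y$ and $\cF$ vanishes on $Y$.

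Let $j$ be minimal with $\pH^j\cK\neq0$, if there is one. If $j<0$, then $\pH^j\cK=\mathcal L[\dim G]$ for a non-zero local system $\mathcal L$, by Theorem \ref{theo-vanishing}. But $\mathcal L$ is then the cohomology sheaf of $\cK$ in degree $j-\dim G$, contradicting $\cK_1=0$. Hence $\cK\in\pD^{\geq0}$, and $H^k(G,\cK)=0$ for $k<-\dim G$.

A non-zero element of $H^{-\dim G}(G,\cK)$ would give a non-zero morphism $\Lambda_G[\dim G]\to\pH^0\cK$. This morphism would be injective, its source being simple. The constant sheaf would then embed in the cohomology sheaf of $\cK$ in degree $-\dim G$, again contradicting $\cK_1=0$. So $H^k(G,\cK)=0$ for $k\leq-\dim G$. Undoing the shifts, we obtain
\begin{equation}
\label{equa-upstairs}
H^k\big(G\times T,\,a_T^{-1}(Y);\Lambda\big)=0\qquad\text{for }k\leq n+1-e=n-m.
\end{equation}

The map $a_T:G\times T\to X$ is $G$-equivariant, hence a locally trivial fibration. Its fibre is a principal $P$-bundle over $T$, so it is connected, and its base is simply connected. In the Serre spectral sequence of the pair, the first non-zero group $H^k(X,Y;\Lambda)$ therefore survives. By (\ref{equa-upstairs}), we get $H^k(X,Y;\Lambda)=0$ for $k\leq n-m$. As $\Lambda$ is an arbitrary field, $H_k(X,Y;\Z)=0$ in the same range.

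We turn to homotopy groups. If $n-m=1$, it is enough to know that $X$ is simply connected and $Y$ is connected. Assume $n-m\geq2$, and let $I\neq\emptyset$ be such that $p_I(Y)\neq X_I$. A general complete intersection of codimension $\dim p_I(Y)+1$ in $X_I$ misses $p_I(Y)$, whence $\dim p_I(Y)\geq N-m-1$. On the other hand $\dim p_I(Y)\geq n-N+\dim X_I$. Adding these inequalities gives
$$2\dim p_I(Y)\geq\dim X_I+n-m-1>\dim X_I.$$
The inequality $2\dim p_I(Y)>\dim X_I$ is clear for the other non-empty $I$. So $Y$ is simply connected by Theorem \ref{theo-debarre}, and the relative Hurewicz theorem completes the proof.
\end{proof}

\begin{coro}
Let $Y$ be a smooth connected cumbersome subvariety of a product of projective spaces $X$. Then $H^j(X,\Z)\to H^j(Y,\Z)$ is bijective for $j\leq d$. If $d\geq2$, so is $\pic(X)\to\pic(Y)$.
\end{coro}

\begin{proof}
The first assertion follows from Theorem \ref{theo-main1}. If $d\geq2$, it gives $H^1(Y,\mathcal O_Y)=H^2(Y,\mathcal O_Y)=0$, so that $\pic(Y)=H^2(Y,\Z)$.
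\end{proof}

\begin{rema}
\label{rema-sommese}
Let $\nu={\rm ca}(X)$ be the least dimension of a factor, and assume $c\leq\nu$. The ring $H^*(X,\Z)$ agrees with a polynomial ring up to degree $2\nu$. Hence $Y$ meets every subvariety of codimension at most $\nu-c$. This gives $n-m\geq\nu-2c+1$, and we recover Theorem \ref{theo-sommese}.
\end{rema}

\begin{exam}
Let $Y=(\p^1\times\p^k)\times X'\subset\p^{2k+1}\times X'$, with $k\geq1$ and $X'$ a product of projective spaces. Then $m=k-1+\dim X'$ and $n-m=2$, while $\pi_3(X,Y)\neq0$. The bound of Theorem \ref{theo-main1} is attained.
\end{exam}

\section{Transplanting the rational cohomology}

In this section $X=G/P$ is arbitrary and all coefficients are rational. The proof of Theorem \ref{theo-main2} goes by induction on the degree. We first show that a class on $Y$, restricted to a general Schubert slice of dimension $d$, comes from the intersection cohomology of the Schubert variety. We then glue these classes.

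\subsection{Invariant classes}

Let $f:Z\to X$ be a morphism from a smooth irreducible projective variety. For $g\in G$, set $Z_g=f^{-1}(gY)$. This variety maps to $Z$ by inclusion and to $Y$ by $z\mapsto g^{-1}f(z)$. For $\alpha\in H^*(Y)$, we write $\alpha_g$ for the pull-back of $\alpha$ by the second map.

By Kleiman's theorem there is a dense open subset $G^0\subset G$ over which the $Z_g$ form a smooth projective family of subvarieties of pure codimension $c$ in $Z$, possibly empty. We shrink $G^0$ whenever necessary. The monodromy representation of $\pi_1(G^0)$ on $H^*(Z_g)$ is semisimple \cite[Th\'eor\`eme 4.2.6]{hodge2}.

\begin{lemm}
\label{lemm-invariant}
The invariant part of $H^k(Z_g)$ is the image of $H^k(Z\times Y)$. If $H^j(X)\to H^j(Y)$ is surjective for $j\leq k$, it is the image of $H^k(Z)$.
\end{lemm}

\begin{proof}
Let $E=\{(z,y,g)\in Z\times Y\times G\ :\ f(z)=gy\}$. This is a locally trivial fibration over $Z\times Y$, with fibre $P$ and connected structure group $P\times P$. In particular $E$ is smooth. By the theorem of the fixed part \cite[Th\'eor\`eme 4.1.1]{hodge2}, the invariant classes are those which come from a smooth compactification of $E$, that is from the weight $k$ part $W_kH^k(E)$.

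For $b>0$, all the weights of $H^b(P)$ are greater than $b$ \cite[Th\'eor\`eme 9.1.5]{hodge3}. The Leray spectral sequence of $E\to Z\times Y$ is a spectral sequence of mixed Hodge structures \cite{saito}. It therefore shows that $W_kH^k(E)$ is the image of $H^k(Z\times Y)$.

For the last assertion, use the K\"unneth formula. If $\alpha=\iota^*r$, then $\alpha_g$ is the restriction of $f^*r$, because $G$ acts trivially on $H^*(X)$.
\end{proof}

\begin{lemm}
\label{lemm-self}
For $Z=Y$ and $g\in G^0$, the class $\alpha_g$ is the restriction of $\alpha$ to $Y_g=Y\cap gY$.
\end{lemm}

\begin{proof}
For $g$ near $1$, the two maps from $Y\cap gY$ to the compact manifold $Y$ are uniformly close, hence homotopic. Both classes are flat sections of a local system on the connected variety $G^0$, so they agree everywhere.
\end{proof}

\subsection{Specialisation to Schubert varieties}

\begin{prop}
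\label{prop-special}
Assume that $H^j(X)\to H^j(Y)$ is surjective for $j\leq i-2$, and let $\alpha\in H^i(Y)$. Let $X(w)$ be a Schubert variety occurring in $[Y]$. There are a smooth irreducible projective variety $D$ and a generically finite surjection $D\to X(w)$ such that, for general $g$, the class $\alpha_g\in H^i(D_g)$ comes from $H^i(D)$.
\end{prop}

\begin{proof}
By Borel's fixed point theorem, the closure of the $B$-orbit of $Y$ in the Chow variety contains a $B$-fixed cycle. This cycle is the expansion of $[Y]$ in Schubert varieties. Choose a smooth projective curve $C$, a point $0\in C$ and a rational map $\gamma$ from $C$ to $B$ such that $\gamma(t)Y$ tends to this cycle as $t\to0$.

Blowing up $Y\times C$ over finitely many points of $C$, we get a smooth projective variety $Z$ on which $(y,t)\mapsto\gamma(t)y$ extends to a morphism $f:Z\to X$. We may assume that the fibre over $0$ is supported on a simple normal crossing divisor $D_1\cup\dots\cup D_r$. The image of this fibre is the support of the limit cycle. So one of its components, say $D=D_1$, maps onto $X(w)$, and the map is generically finite as $\dim D=n$.

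Let $\beta\in H^i(Z)$ be the pull-back of $\alpha$ by $Z\to Y\times C\to Y$. For general $g$, put $W=Z_g$ and $W_k=(D_k)_g$. These varieties are smooth, and $W$ is transverse to each $D_k$. Consider
$$\kappa=\alpha_g-\beta|_W\in H^i(W).$$
The fibre of $W\to C$ over a general point $t$ is $Y\cap\gamma(t)^{-1}gY$. By Lemma \ref{lemm-self}, the class $\kappa$ vanishes on it.

\begin{lemm}
\label{lemm-gysin}
The class $\kappa|_{W_1}$ lies in the image of the composite
$$\Phi_g:\bigoplus_kH^{i-2}(W_k)\to H^i(W)\to H^i(W_1)$$
of the Gysin maps and the restriction.
\end{lemm}

\begin{proof}
Let $W_0=\bigcup_kW_k$ be the fibre of $W$ over $0$. By the decomposition theorem \cite{bbd}, the direct image of $\Q_W$ on $C$ is a sum of shifts of skyscraper sheaves and of (underived) direct images of local systems on an open subset. For a summand of the second kind, the stalk at $0$ injects into the nearby stalks. So $\kappa|_{W_0}$ lies in the skyscraper summands, and therefore comes from the cohomology with supports $H^i_{W_0}(W)$.

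This group is a Tate twist of a homology group of $W_0$. Its weights are at least $i$, and its weight $i$ part is the image of $\bigoplus_kH^{i-2}(W_k)$ \cite[Proposition 8.2.5]{hodge3}. As $H^i(W_1)$ is pure of weight $i$, the lemma follows from the strictness of morphisms of mixed Hodge structures.
\end{proof}

When $g$ varies in a dense open subset of $G$, the maps $\Phi_g$ form a morphism of semisimple local systems. The class $\kappa|_{W_1}$ is invariant, since it comes from $D_1\times Y$. It is thus the image of a tuple of \emph{invariant} classes in the groups $H^{i-2}(W_k)$. By Lemma \ref{lemm-invariant} and our assumption, these are restrictions of classes $\theta_k\in H^{i-2}(D_k)$.

Let $\theta\in H^i(Z)$ be the sum of the Gysin images of the $\theta_k$. By transversality, the Gysin maps commute with restriction to $W$, so $\kappa|_{W_1}=\theta|_{W_1}$. On $D_g=W_1$, the class $\alpha_g$ is therefore the restriction of $(\beta+\theta)|_D$.
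\end{proof}

\subsection{Gluing along the Schubert skeleton}

Let $\Sigma$ be the union of the Schubert cells of dimension at most $n$. Let $\IC_w$ be the perverse intersection complex of $X(w)$, so that $H^k(X,\IC_w)=\IH^{k+\dim X(w)}(X(w))$.

\begin{lemm}
\label{lemm-skeleton}
The complex $\cS=\Q_\Sigma[n]$ is perverse and underlies a mixed Hodge module of weights at most $n$. Its graded piece $\cQ_0$ of weight $n$ is the sum of the $\IC_w$ with $\dim X(w)=n$. As a perverse sheaf, its graded piece $\cQ_1$ of weight $n-1$ is a direct sum of intersection complexes of Schubert varieties.
\end{lemm}

\begin{proof}
The inclusion of a cell is affine, so the extension by zero of the constant sheaf on a cell of dimension $k$ is perverse after a shift by $k$. The extension by zero of $\Q_{X\setminus\Sigma}$ thus lies in $\pD^{\geq n+1}$. It follows that $\Q_\Sigma\in\pD^{\geq n}$. Since $\dim\Sigma=n$, the complex $\cS$ is perverse. The bound on the weights and the semisimplicity of the graded pieces are in \cite{saito}.

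The cells are simply connected, so the simple constituents of $\cS$ are of the form $\IC_v$. If $\dim X(v)<n$, then ${\rm Hom}(\cS,\IC_v)=\IH^{\dim X(v)-n}(X(v))=0$. Hence such an $\IC_v$ does not occur in the quotient $\cQ_0$. On the cells of dimension $n$, the module $\cS$ is pure of weight $n$ and of rank one. This determines $\cQ_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main2}]
Let $\delta=\delta([Y])$. Multiplication by $[Y]$ is $\iota_*\iota^*$, so Definition \ref{defi-defect} for $X(w)=X$ shows that $\iota^*$ is injective in degrees at most $n-\delta$.

We prove surjectivity in degree $i<d-\delta$ by induction on $i$. Let $\alpha\in H^i(Y)$. Fix a general $g$ and view $\alpha$ as a class on $gY$. It defines a class in $H^i(gY\cap\Sigma)=H^{i-n}(gY,\cS)$, whose image in $H^{i-n}(gY,\cQ_0)$ we denote by $\bar\alpha$.

\medskip\noindent\emph{Step 1: the class $\bar\alpha$ is the restriction of some $\beta\in H^{i-n}(X,\cQ_0)$.}
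Let $\dim X(w)=n$. Since $Y$ is cumbersome, Proposition \ref{prop-special} applies and gives $f:D\to X(w)$. Over a dense open subset of $X(w)$ the map $f$ is finite and \'etale, and the normalised trace is a retraction of $\Q\to f_*\Q$. By the decomposition theorem it extends to a morphism $Rf_*\Q_D\to\IC_w[-n]$. Composing with $\Q_{X(w)}\to Rf_*\Q_D$ gives the canonical morphism $\Q_{X(w)}\to\IC_w[-n]$, because such morphisms form the one-dimensional space $\IH^0(X(w))$. We get a commutative square
$$\begin{array}{ccc}
H^i(D)&\longrightarrow&H^{i-n}(X,\IC_w)\\
\downarrow&&\downarrow\\
H^i(D_g)&\longrightarrow&H^{i-n}(gY,\IC_w).
\end{array}$$
Its lower arrow sends $\alpha_g$ to the $w$-component of $\bar\alpha$. As $\alpha_g$ comes from $H^i(D)$, the claim follows.

\medskip\noindent\emph{Step 2: the class $\beta$ comes from $H^i(X)$.}
The exact sequence $0\to W_{n-1}\cS\to\cS\to\cQ_0\to0$ gives a class $\partial\beta\in H^{i-n+1}(X,W_{n-1}\cS)$. It restricts to zero on $gY$, because $\bar\alpha$ lifts to $H^{i-n}(gY,\cS)$. Its image $\beta'\in H^{i-n+1}(X,\cQ_1)$ therefore also restricts to zero on $gY$.

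Cup product with $[Y]$ is induced by the composite $\Q_X\to\Q_{gY}\to\Q_X[2c]$, so it factors through restriction to $gY$. Hence $[Y]\beta'=0$. By Lemma \ref{lemm-skeleton}, the components of $\beta'$ lie in groups $\IH^j(X(v))$ with
$$j=\dim X(v)+i-n+1\leq\dim X(v)-c-\delta,$$
the inequality being equivalent to $i<d-\delta$. By the definition of $\delta$, we get $\beta'=0$.

Thus $\partial\beta$ comes from $H^{i-n+1}(X,W_{n-2}\cS)$, whose weights are at most $i-1$. But $H^{i-n}(X,\cQ_0)$ is pure of weight $i$, and $\partial$ is a morphism of mixed Hodge structures. So $\partial\beta=0$, and $\beta$ lifts to $H^{i-n}(X,\cS)=H^i(\Sigma)$. Since all cells have even real dimension, $H^i(X)\to H^i(\Sigma)$ is surjective. Let $r\in H^i(X)$ be a class with image $\beta$.

\medskip\noindent\emph{Step 3: one has $\alpha=\iota^*r$.}
The class $\alpha'=\alpha-\iota^*r$, viewed on $gY$, has zero image in $H^{i-n}(gY,\IC_w)$ whenever $\dim X(w)=n$. The class $[X(w)]\in H^{2c}(X)$ is the composite of the canonical morphism and of its Verdier dual,
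$$\Q_X\to\IC_w[-n]\to\Q_X[2c].$$
Restricting these morphisms to $gY$, we obtain $\alpha'\cdot\iota^*[X(w)]=0$. The classes $[X(w)]$ span $H^{2c}(X)$, so $\alpha'\cdot\iota^*h^c=0$. Finally $i\leq n-c$, and the hard Lefschetz theorem on $Y$ gives $\alpha'=0$.
\end{proof}

\begin{rema}
(i) The injectivity required in Definition \ref{defi-defect} was only used in degrees less than $d$.

(ii) If $H^{2c}(X,\Q)$ has dimension one, Corollary \ref{coro-main} applies to \emph{every} smooth connected subvariety of codimension $c$. This is the case, for instance, when $X$ is the adjoint variety of type $E_8$ and $c\leq5$.
\end{rema}

We end with two examples showing the limits of Theorem \ref{theo-main2}.

\begin{exam}
\label{exam-quadric}
The strict inequality cannot be relaxed. Let $k\geq4$ be even. As observed in \cite{ac} (see also \cite{perrin}), the Segre variety $Y=\p^1\times\p^{k-1}$ lies on a smooth quadric $X$ of dimension $2k-2$. Indeed, $Y$ consists of the classes of pairs of proportional vectors $u,v\in\C^k$, and one can take the equation $\omega(u,v)=0$ with $\omega$ symplectic. Here $c=k-2$ and $H^{2c}(X,\Q)$ has dimension one, so $\delta([Y])=0$. We have $d=2$, but $b_2(Y)=2$ and $b_2(X)=1$.
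\end{exam}

\begin{exam}
A smooth cumbersome subvariety can have positive defect. Let $a>b\geq2$, and let $Y\subset\p^a\times\p^b$ be the closure of the graph of a linear projection. It is smooth, and its class is $\sum_{k=0}^bh_1^kh_2^{b-k}$, where $h_1$ and $h_2$ are the two hyperplane classes. So $Y$ is cumbersome. On the Schubert variety $\p^b\times\p^b$ this class kills $h_1-h_2$, whence $\delta([Y])\geq b-1$. Thus Theorem \ref{theo-main1} does not follow from Theorem \ref{theo-main2}, even with rational coefficients.
\end{exam}

\begin{thebibliography}{99}

\bibitem{ac} E.~Arrondo and J.~Caravantes, \emph{On the Picard group of low-codimension subvarieties}, arXiv:math/0511267.

\bibitem{br} L.~B\u adescu and F.~Repetto, \emph{A Barth--Lefschetz theorem for submanifolds of a product of projective spaces}, arXiv:math/0701376.

\bibitem{barth} W.~Barth, \emph{Transplanting cohomology classes in complex-projective space}, Amer. J. Math. 92 (1970), 951--967.

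\bibitem{bbd} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{brylinski} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.

\bibitem{debarre} O.~Debarre, \emph{Th\'eor\`emes de connexit\'e pour les produits d'espaces projectifs et les grassmanniennes}, Amer. J. Math. 118 (1996), 1347--1367.

\bibitem{hodge2} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{hodge3} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem{fl} W.~Fulton and R.~Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. 862, Springer, 1981, 26--92.

\bibitem{goldstein} N.~Goldstein, \emph{Ampleness and connectedness in complex $G/P$}, Trans. Amer. Math. Soc. 274 (1982), 361--373.

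\bibitem{hirschowitz} A.~Hirschowitz, \emph{Le groupe de Chow \'equivariant}, C. R. Acad. Sci. Paris 298 (1984), 87--89.

\bibitem{ks} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem{kleiman} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{larsen} M.E.~Larsen, \emph{On the topology of complex projective manifolds}, Invent. Math. 19 (1973), 251--260.

\bibitem{laterveer} R.~Laterveer, \emph{A note about connectedness theorems \`a la Barth}, arXiv:1609.08797.

\bibitem{perrin} N.~Perrin, \emph{Small codimension subvarieties in homogeneous spaces}, arXiv:1005.0468.

\bibitem{saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.

\bibitem{sommese} A.J.~Sommese, \emph{Complex subspaces of homogeneous complex manifolds II. Homotopy results}, Nagoya Math. J. 86 (1982), 101--129.

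\bibitem{svdv} A.J.~Sommese and A.~van de Ven, \emph{Homotopy groups of pullbacks of varieties}, Nagoya Math. J. 102 (1986), 79--90.

\end{thebibliography}

\end{document}
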